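# A short proof of uniqueness of the measure of maximal entropy for star flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacifico, Yang and Yang proved that a $C^1$ open and dense set of star flows with positive entropy have a unique measure of maximal entropy. We give a short proof of this theorem and of their uniqueness theorem for multi-singular hyperbolic classes. Uniqueness follows from two counting inequalities for orbit segments that return to a Pesin block. Existence follows from a compactification that records the velocity up to powers of two. We also show that their statement for general Hölder potentials needs an exception for periodic orbits, and we prove it with that exception.

## 1. Introduction

Let $M$ be a closed Riemannian manifold. Vector fields are $C^1$ and carry the $C^1$ topology. A field is *star* if all zeros and periodic orbits of all nearby fields are hyperbolic.

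Let $\phi:M\to\mathbb R$ be Hölder. For an invariant probability measure $\mu$, put $P_\mu=h(\mu)+\int\phi\,d\mu$, where $h$ is the entropy of the time-one map. The *pressure* is $P(\phi,X)=\sup_\mu P_\mu$, and the maximizers are the *equilibrium states*. By ergodic decomposition, it suffices to prove uniqueness among ergodic equilibrium states.

We reprove the main theorem of [PYY] and the theorem on which it rests there.

**Theorem 1** ([PYY, Theorem A]). *Among star fields with positive topological entropy, those with a unique measure of maximal entropy form an open and dense set.*

**Theorem 2** ([PYY, Theorem G]). *Let $\Lambda$ be an isolated, multi-singular hyperbolic chain recurrence class of $X$ whose periodic orbits are pairwise homoclinically related. If $\phi(\sigma)<P(\phi,X|_\Lambda)$ at every zero $\sigma\in\Lambda$, then $X|_\Lambda$ has exactly one equilibrium state for $\phi$.*

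Let $\mathcal X_\phi$ be the set of star fields with $\phi(\sigma)<P(\phi,X)$ at every zero. Let $\mathcal O_\phi\subset\mathcal X_\phi$ consist of those with exactly one equilibrium state.

**Theorem 3.**

*(a) Every star field has an equilibrium state, and $P(\phi,\cdot)$ is continuous on the set of all star fields.*

*(b) The sets $\mathcal X_\phi$ and $\mathcal O_\phi$ are open.*

*(c) If $X\in\mathcal X_\phi$ has an ergodic equilibrium state that is not carried by a periodic orbit, then $X\in\overline{\mathcal O_\phi}$.*

Theorem 1 follows by taking $\phi=0$.

**The exception in (c) is necessary.** Theorem C of [PYY] asserts that $\mathcal O_\phi$ is dense in $\mathcal X_\phi$. This is false as stated. Take a star field $X$ with two attracting periodic orbits, such as a suitable Morse–Smale field on $S^2$. Let $H>0$ exceed the entropy of all nearby fields. Choose $0\le\phi\le H$ equal to $H$ near the two orbits and supported in small trapping neighbourhoods of them. Every field near $X$ has pressure $H$, belongs to $\mathcal X_\phi$, and has exactly two ergodic equilibrium states.

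### Previous work

The proof in [PYY] is the only one of Theorems 1 and 2 that I know. It verifies a strengthened Climenhaga–Thompson criterion [CT], which descends from Bowen's theorem [B2]. It uses fake foliations, estimates for passages near Lorenz-like zeros, several kinds of Pliss times, specification, and a pressure gap for bad orbit segments. To reach star flows it also uses the structure theorem of Bonatti and da Luz [BdL] and a generic dichotomy for chain classes.

Li and Liu [LL] and Buzzi, Crovisier, Lima, Luo and Yang [BCLLY] have since proved uniqueness within a homoclinic class for flows with zeros. They construct countable Markov codings for $C^{1+\alpha}$ fields, so their results do not give a $C^1$ open set.

### What is new

The proof below uses none of this machinery. It has three parts.

1. **Uniqueness (§5).** Kac's formula bounds from below the weight of the segments returning to a block. A Kraft-type inequality bounds from above the weight of any separated family of loops. Two linked equilibrium states would violate the upper bound.
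2. **Existence (§4).** We lift the flow to the compact space $(TM\setminus0)/(v\sim2v)$, where a fixed finite partition computes the entropy. Only the invertibility of $DX$ at the zeros is used.
3. **Openness and density (§6).** Openness comes from the same uniqueness argument. Density comes from a generic time change.

Theorem 3(a,b) needs no genericity assumption, and Theorem 2 does not need the zeros to be "active". The other results of [PYY], such as almost expansivity and the count of chain classes, are neither used nor reproved.

Sections 2 and 3 are versions of known tools [L, SGW, G, GY, WW]. Gaining entropy by splicing two measures is an old idea; see [PQS]. Lin and Tian [LT] use a closely related count of returns for surface diffeomorphisms. Our compactification refines the projective one of [LGW], and the generator argument goes back to Bowen [B1]. Lower semicontinuity of the pressure follows Katok's horseshoe idea [K]; for the entropy of star flows it is due to [LSWW].

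## 2. Hyperbolicity of measures

We treat two settings together.

- **(S)** $X$ is star, $\Lambda=M$, and $\mathcal U$ is a small neighbourhood of $X$.
- **(L)** $X$ and $\Lambda$ are as in Theorem 2, and $\mathcal U=\{X\}$.

All measures and pressures are taken on $\Lambda$. For $Y\in\mathcal U$ we write $f_t$ for the flow, $f=f_1$, and $S_tg(x)=\int_0^tg(f_sx)\,ds$. A point is *regular* if it is not a zero. A measure is *regular* if it gives no mass to the zeros. Implied constants are uniform over $\mathcal U$.

At a regular point put $N_x=Y(x)^\perp$. The *scaled linear Poincaré flow* $\psi_t:N_x\to N_{f_tx}$ is $\frac{|Y(x)|}{|Y(f_tx)|}Df_t$ followed by orthogonal projection. Gronwall's inequality gives $\|\psi_t\|\le e^{c_0|t|}$ for a constant $c_0$.

A *splitting* is a triple $p=(x,E,F)$ with $x$ regular and $N_x=E\oplus F$. Splittings lie in the compact bundle $\mathcal G$ of pairs of tangent subspaces, on which we fix a metric. Given $T>0$, set
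$$a(p)=\log\|\psi_T|_E\|,\qquad b(p)=\log\|(\psi_T|_F)^{-1}\|,$$
with value $-\infty$ on a zero subspace. For unit vectors $u\in E$ and $v\in F$,
$$e^{c_0T}|u-v|\ge|\psi_Tv|-|\psi_Tu|\ge(1-e^{a+b})|\psi_Tv|.$$
So a negative upper bound on $a+b$ bounds the angle between $E$ and $F$ from below.

For $\chi>0$, call a regular ergodic measure $\mu$ *$(T,\chi)$-hyperbolic* if an invariant set of full measure carries a measurable invariant splitting $p(x)$ with
$$a+b\le-4\chi,\qquad \int a\,d\mu\le-4\chi,\qquad\int b\,d\mu\le-4\chi.\tag{1}$$
Here $a(x)$ means $a(p(x))$, and likewise for $b$. The spaces $E,F$ are then the stable and unstable Oseledets spaces. Thus the lift $\tilde\mu=p_*\mu$ to $\mathcal G$ is determined by $\mu$.

**Lemma 2.1.** *Let $Y_n\to Y$, and let $\mu_n$ be $(T,\chi)$-hyperbolic for $Y_n$. If $\mu_n\to\mu$ and $\mu$ is regular and ergodic, then $\mu$ is $(T,\chi)$-hyperbolic and $\tilde\mu_n\to\tilde\mu$.*

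*Proof.* Take a subsequence along which $\dim E$ is constant and $\tilde\mu_n\to m$. By the angle bound, each point of $\operatorname{supp}m$ over a regular point is a splitting for $Y$. It satisfies $a+b\le-4\chi$ along its whole orbit. A dominated splitting of given dimension along an orbit is unique [BDV, Appendix B]. Hence $m=p_*\mu$ for an invariant splitting $p$.

Where finite, $a$ and $b$ are uniformly bounded, and over regular points they are continuous in $(Y,p)$. Since $\mu$ is regular, their integrals pass to the limit. So (1) holds and $m=\tilde\mu$, whatever the subsequence. ∎

**Lemma 2.2.** *In both settings there are $T,\chi>0$ such that every regular ergodic measure of every $Y\in\mathcal U$ is $(T,\chi)$-hyperbolic.*

*Proof.* **(S)** As in [SGW], we use two classical theorems.

*Liao's estimates* ([L]; see [SGW, Lemma 2.1]). There are $\mathcal U,T,\eta>0$ such that the hyperbolic splitting of every periodic orbit of period $\pi\ge T$ of every $Y\in\mathcal U$ satisfies, at each of its points,
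$$a+b\le-2\eta T,\qquad\sum_{0\le i<\lfloor\pi/T\rfloor}a\circ f_{iT}\le-\eta\pi,\qquad\sum_{0\le i<\lfloor\pi/T\rfloor}b\circ f_{iT}\le-\eta\pi.$$
Here $a,b$ are computed without the scaling factor.

*The ergodic closing lemma* [M, W]. Every regular ergodic measure of $Y$ is a weak* limit of periodic orbit measures of fields $Y_n\to Y$.

Scaling changes neither $a+b$ nor the averages over a periodic orbit. So averaging Liao's estimates gives (1) for periods at least $T$.

A limit of shorter periodic orbits of fields tending to $X$ is a hyperbolic zero or periodic orbit of $X$, and these are robustly isolated. Hence, for small $\mathcal U$, the shorter orbits are continuations of finitely many hyperbolic orbits of $X$. Replace $T$ by a large multiple and decrease $\chi$. Then (1) holds for these orbits too, and by subadditivity it persists for the others. The ergodic closing lemma and Lemma 2.1 finish the proof.

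**(L)** We use only the following parts of the definition of multi-singular hyperbolicity in [PYY, §2.1].

- The zeros in $\Lambda$ are hyperbolic.
- The regular points of $\Lambda$ carry a dominated, hence continuous, invariant splitting.
- There is $\eta>0$ such that, with $T=1$, the sums of $a$ and of $b$ over $x,\dots,f^{n-1}x$ are at most $-\eta n$. This holds whenever $x,f^nx$ lie outside a given sufficiently small neighbourhood $V$ of the zeros and $n>T_V$.

Recurrence and Birkhoff's theorem give $\int a\,d\mu,\int b\,d\mu\le-\eta$ for $T=1$. Subadditivity and domination then give (1) for a large integer $T$. ∎

**Conventions.** After halving $\chi$, Lemma 2.2 holds for an interval of values of $T$. An ergodic flow has $f_t$ ergodic for all but countably many $t$ [PS]. Each argument below involves only countably many ergodic measures. We choose $T$ so that all the maps $f_{kT}$, $k\ge1$, are ergodic for all of them, and we take $T$ as the unit of time. Thus **$T=1$, and every $f^k$ is ergodic for the ergodic measures under discussion.**

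Fix $\beta\ge4\chi+\sup\log\|\psi_{\pm1}\|$, and replace the value $-\infty$ of $a$ or $b$ by $-\beta$. Then (1) still holds, and $|a|,|b|\le\beta$.

## 3. Strings

Let $d^*$ be the distance on the regular set given by the Riemannian norm $|v|/|Y(x)|$. Then $d^*(x,f_tx)\le|t|$. Since $Y$ is Lipschitz, $d^*(x,y)$ and $d(x,y)/|Y(x)|$ agree within a factor of $2$ when either is small. Put $e_x(v)=\exp_x(|Y(x)|v)$.

**Lemma 3.1** (Liao's charts; cf. [GY, WW]). *On a ball of fixed radius in $\mathbb R\times N_x$, the map $(s,v)\mapsto f_se_x(v)$ is a uniformly bi-Lipschitz chart for $d^*$. Its image contains a $d^*$-ball of fixed radius about $x$.*

*For $v\in N_x$ with $|v|\le\rho$, and $d^*(fx,y)\le\rho$, write $f(e_xv)=f_{-\tau(v)}e_y(G(v))$. Then*
$$|\tau(v)|+|G(v)|=O\big(|v|+d^*(fx,y)\big).$$
*If $\rho$ and $\mathcal U$ are small enough, $DG$ is uniformly as close as we wish to $\psi_1$ followed by parallel transport from $fx$ to $y$.*

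*Proof.* In the coordinates $e_x$, the field has unit length at the origin and uniformly bounded derivative. Its flow-box map is therefore uniformly $C^1$-close to the identity near the origin. This gives the charts.

The derivative of $e_y^{-1}fe_x$ at $v$ is $|Y(x)|/|Y(y)|$ times the derivative of $\exp_y^{-1}f\exp_x$ at $|Y(x)|v$. The ratio is bounded and close to $|Y(x)|/|Y(fx)|$. Also $Df$ is uniformly close to the derivative of the time-one map of $X$, which is uniformly continuous. Composing with the inverse flow-box map at $y$ gives the remaining claims. ∎

Let $C\ge1$. A *$C$-string* $(x,n)$ is an orbit segment $x_j=f^jx$, $0\le j\le n$, in $\Lambda$, together with an invariant splitting $p_j$ along it. Writing $a_j=a(p_j)$ and $b_j=b(p_j)$, we require
$$n>C/\chi,\qquad|Y(x_0)|,|Y(x_n)|>1/C,\qquad a_j+b_j<-2\chi\quad(0\le j<n),$$
$$a_0+\dots+a_{j-1}<C-2\chi j,\qquad b_{n-j}+\dots+b_{n-1}<C-2\chi j\quad(1\le j\le n).$$
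For $O,O'\subset\mathcal G$, the string goes *from $O$ to $O'$* if $p_0\in O$ and $p_n\in O'$.

The *block* $B_C(\mu)$ of a regular ergodic measure consists of the points $x$ in the domain of $p$ such that $|Y(x)|>1/C$ and, for all $j\ge1$,
$$\sum_{i=0}^{j-1}a(f^ix)\le C-3\chi j,\qquad\sum_{i=1}^{j}b(f^{-i}x)\le C-3\chi j.$$
By Birkhoff's theorem, $\mu(B_C(\mu))\to1$ as $C\to\infty$. Every segment of length greater than $C/\chi$ with both ends in $B_C(\mu)$ is a $C$-string.

Put $B_C(\mu,O)=\{x\in B_C(\mu):p(x)\in O\}$. With $C$ understood, we say that $\mu$ *charges* $O$ if this set has positive measure.

**Lemma 3.2.** *There is $r\in(0,1)$, independent of $C$ and of $Y\in\mathcal U$, with the following properties. Put $\epsilon=r/10$.*

*(a) If $(x,n)$ is a $C$-string and $d^*(f^jz,f^jx)\le r$ for $0\le j<n$, then $|S_ng(z)-S_ng(x)|=O(1)$ for every Hölder $g$. The bound depends only on $C$ and on the Hölder exponent and norm of $g$.*

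*(b) Let $\mu$ be regular and ergodic. For $\mu$-almost every $x$, if $d^*(f^jz,f^jx)\le2r$ for all $j\in\mathbb Z$, then $z=f_sx$ with $|s|<1$.*

*(c) There is $\delta(C)>0$ with the following property. Let $(x^i,n_i)$, $0\le i<k$, be a cyclic sequence of $C$-strings, the last splitting of each being within $\delta(C)$ of the first splitting of the next. Then there are $z\in\Lambda$ and $0=t_0<\dots<t_k$ with $f_{t_k}z=z$ and*
$$|t_{i+1}-t_i-n_i|\le\epsilon,\qquad d^*(f_{t_i+j}z,f^jx^i)\le\epsilon\quad(0\le j<n_i).$$

*Proof.* Along a string use the norm $\|v\|=\max(|v^E|,|v^F|)$. By the angle bound it is equivalent to $|v|$, with constants independent of $C$. Define weights
$$\omega_j=\max\Big\{\exp\sum_{0\le i<j}(a_i+\chi),\ \exp\sum_{j\le i<n}(b_i+\chi)\Big\}.$$
Passing from $j$ to $j+1$ multiplies the two entries by $e^{a_j+\chi}$ and $e^{-b_j-\chi}$, and the first factor is the smaller. Hence
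$$\omega_0=\omega_n=1,\qquad\omega_j\le e^{C-\chi\min(j,n-j)},\qquad e^{a_j+\chi}\le\frac{\omega_{j+1}}{\omega_j}\le e^{-b_j-\chi}.\tag{2}$$

Fix $\kappa>0$ with $\theta:=e^{-\chi}+2\kappa e^\beta<1$. By Lemma 3.1, for small $\rho$ and $\mathcal U$, the map $G_j$ from $N_{x_j}$ to $N_{x_{j+1}}$ has the form $\Psi_j+R_j$ on the $\rho$-ball. Here $\Psi_j=\psi_1|_{N_{x_j}}$, $R_j(0)=0$ and $\operatorname{Lip}R_j\le\kappa$. The equation $v_{j+1}=G_j(v_j)$ is equivalent to
$$v_{j+1}^E=\Psi_jv_j^E+R_j^E(v_j),\qquad v_j^F=\Psi_j^{-1}\big(v_{j+1}^F-R_j^F(v_j)\big).\tag{3}$$
The right-hand sides are $\theta$-Lipschitz for the norm $\max_j\|v_j\|/\omega_j$, even if only $\operatorname{Lip}R_j\le2\kappa$. Indeed, (2) gives
$$(e^{a_j}+2\kappa)\omega_j\le\theta\omega_{j+1},\qquad e^{b_j}(\omega_{j+1}+2\kappa\omega_j)\le\theta\omega_j.$$

**(a)** Suppose $d^*(f^jz,x_j)\le2r$ for $0\le j<n$, with $r$ small compared with $\rho$. Write $f^jz=f_{s_j}z_j$, where $z_j=e_{x_j}(v_j)$ and $|s_j|+|v_j|=O(r)$ for $0\le j\le n$. Uniqueness of chart coordinates gives $v_{j+1}=G_j(v_j)$ and $z_{j+1}=f_{1+\tau_j}z_j$, with $\tau_j=O(\|v_j\|)$.

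Let $m=\max_j\|v_j\|/\omega_j$. Every component except $v_0^E$ and $v_n^F$ is given by (3), so $m\le\max(\theta m,\|v_0\|,\|v_n\|)$. For small $r$ it follows that
$$\|v_j\|\le\omega_j.\tag{4}$$
If $g$ is $\alpha$-Hölder, then $S_{1+\tau_j}g(z_j)-S_1g(x_j)=O(\omega_j^\alpha)$. By (2) these errors have bounded sum. The arcs from $z_j$ to $z_{j+1}$ make up the orbit of $z$ from time $-s_0$ to time $n-s_n$. This proves (a).

**(b)** Almost every $x$ visits some block at arbitrarily large positive and negative times. Apply (4) and (2) to the strings between such visits. The normal coordinate of $z$ at $x$ must vanish, so $z=f_sx$ with $s=O(r)$.

**(c)** For the last step of each string, take $y$ in Lemma 3.1 to be the first point of the next string. Compose the last $\Psi_j$ with a linear map, close to parallel transport, that sends each summand of the final splitting isometrically onto the corresponding summand of the next. For small $\delta$ the remainder has $\operatorname{Lip}R_j\le2\kappa$, and $R_j(0)\to0$ uniformly as $\delta\to0$ with $C$ fixed.

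The weights agree at the junctions. So (3), read cyclically, defines a $\theta$-contraction of the ball $\max_j\|v_j\|/\omega_j\le\rho e^{-C}/2$ into itself. Its fixed point gives a closed orbit, and its norm tends to zero with $\delta$. By (2), the sum of $\|v_j\|+|\tau_j|$ over any one string also tends to zero uniformly. This gives both estimates.

The closed orbit stays within $O(r)$ of $\Lambda$. Since $\Lambda$ is isolated, it lies in $\Lambda$ if $r$ is small. ∎

## 4. Upper semicontinuity of entropy

**Lemma 4.1.** *Let $\mu$ be regular and ergodic, let $L\ge1$ be an integer, and let $\xi$ be a countable partition of finite entropy. Suppose that, on a set of full measure, points with the same two-sided $\xi$-itinerary under $f^L$ satisfy $d^*(f^jx,f^jy)\le2r$ for all $j\in\mathbb Z$. Then $h_\mu(f^L,\xi)=Lh(\mu)$.*

*Proof.* By Lemma 3.2(b), after discarding a null set, points with a given itinerary lie on one orbit arc of duration $2$.

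Let $\mathcal Q=\{Q_0,\dots,Q_k\}$ be a partition with $Q_1,\dots,Q_k$ compact, and put $\zeta=\{Q_0,Q_0^c\}$. Choose $\ell$ so that no orbit arc of duration $2/\ell$ meets two of $Q_1,\dots,Q_k$. Each two-sided $(\xi\vee\zeta)$-itinerary is then compatible with at most $\ell$ itineraries for $\mathcal Q$. Pinsker's formula gives
$$h_\mu(f^L,\mathcal Q)\le h_\mu(f^L,\xi\vee\zeta)\le h_\mu(f^L,\xi)+H_\mu(\zeta).$$
Every finite partition is approximated by such partitions $\mathcal Q$ with $\mu(Q_0)\to0$. ∎

**Proposition 4.2.** *Let $Y_n\to X$ in $\mathcal U$, let $\mu_n$ be ergodic for $Y_n$, and let $\mu_n\to\mu$. Then $\limsup h(\mu_n)\le h(\mu)$.*

*Proof.* We may assume that each $\mu_n$ is regular and that $h(\mu_n)$ converges. Consider the compact manifold
$$\hat M=(TM\setminus0)/(v\sim2v).$$
Give it a Riemannian metric and lift the metric to $TM\setminus0$. In local coordinates the lift is comparable to $|dx|+|dv|/|v|$.

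The derivatives of the time-one maps induce homeomorphisms $\hat f_n$ of $\hat M$, converging uniformly to the homeomorphism $\hat f$ induced by $X$. The image $\hat\mu_n$ of $\mu_n$ under $x\mapsto[Y_n(x)]$ is $\hat f_n$-invariant and isomorphic to $\mu_n$. Pass to a subsequence with $\hat\mu_n\to\hat\mu$.

*Step 1: $h(\hat\mu)=h(\mu)$.* Over the regular set, $\hat\mu$ is carried by the graph of $[X]$, so it is isomorphic to $\mu$ there.

Over a zero, $\hat f$ is induced by a linear map $B$. Let $V_\lambda$ be the sum of the generalized eigenspaces of $B$ with eigenvalues of modulus $\lambda$. Every recurrent point lies in the image of some $V_\lambda$. On that image, $\hat f^k$ has Lipschitz constant $O(\|B^k|_{V_\lambda}\|\,\|B^{-k}|_{V_\lambda}\|)$, which grows polynomially. So the fibres over the zeros carry no entropy.

*Step 2: a fixed partition computes $h(\mu_n)$.* Let $\xi$ be a finite partition of $\hat M$ with small diameter $\eta$ and $\hat\mu$-null boundaries. Take $Y=Y_n$ with $n$ large. Let $x,y$ be $\mu_n$-typical points whose lifts have the same itinerary, and write $x_j=f^jx$, $y_j=f^jy$.

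For each $j$ there is an integer $k_j$ such that $Y(x_j)$ and $2^{k_j}Y(y_j)$ are $\eta$-close in the lifted metric. The map $Df$ commutes with doubling, preserves $Y$, and is uniformly continuous in this metric, uniformly in $n$. Hence $k_{j+1}=k_j$ if $\eta$ is small.

By ergodicity, $\sup_j|Y(x_j)|=\sup_j|Y(y_j)|$. So the common value of the $k_j$ is zero. In coordinates this means
$$|x_j-y_j|=O(\eta),\qquad|Y(x_j)-Y(y_j)|=O(\eta)|Y(x_j)|.$$
On a fixed small neighbourhood of each zero of $X$ in $\Lambda$, the matrix $DY$ is close to a fixed invertible matrix. There $|x_j-y_j|=O(|Y(x_j)-Y(y_j)|)$. Elsewhere in $\Lambda$, $|Y|$ is bounded below. In both cases $d^*(x_j,y_j)=O(\eta)$.

For small $\eta$, Lemma 4.1 therefore gives $h(\mu_n)=h_{\hat\mu_n}(\hat f_n,\xi)$. Since the boundaries are null, for every $k$,
$$\lim_nh(\mu_n)\le\frac1kH_{\hat\mu}\Big(\bigvee_{j=0}^{k-1}\hat f^{-j}\xi\Big).$$
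Let $k\to\infty$ and use Step 1. ∎

## 5. Two counting inequalities and uniqueness

Fix $C$, and let $O\subset\mathcal G$ have diameter at most $\delta(C)$. A *loop at $O$* is a sequence of at most four $C$-strings that begins and ends in $O$, each string ending within $\delta(C)$ of the start of the next.

For a loop $w$, let $|w|$ be its total length, and let $S\phi(w)$ be the sum of the integrals of $\phi$ along its strings. List its points as $w(0),\dots,w(|w|-1)$, omitting the last point of each string. Two loops, or two strings, are *separated* if
$$d^*(w(j),w'(j))>r\quad\text{for some }j<\min(|w|,|w'|).$$
Thus neither is approximately a prefix of the other.

**Lemma 5.1 (upper bound).** *There is $K$, depending only on $C$ and $\phi$, such that for every $Y\in\mathcal U$ and every finite family $\mathcal W$ of pairwise separated loops at $O$,*
$$\sum_{w\in\mathcal W}e^{S\phi(w)-|w|P(\phi,Y)}\le K.$$

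*Proof.* The pressure is bounded on $\mathcal U$. We subtract it from $\phi$ and assume $P(\phi,Y)=0$. Let $Z$ be the sum, and let $\ell=\max|w|$.

For each $(w_1,\dots,w_k)\in\mathcal W^k$, Lemma 3.2(c) gives a point $z\in\Lambda$ and times $0=t_0<\dots<t_k$ with
$$\big|t_i-t_{i-1}-|w_i|\big|\le4\epsilon,\qquad d^*(f_{t_{i-1}+j}z,w_i(j))\le4\epsilon.$$
Put $N=\sum|w_i|$. Lemma 3.2(a) gives $S_{N+k}\phi(z)\ge\sum_iS\phi(w_i)-K_1k$, where $K_1$ depends only on $C$ and $\phi$.

Label the sequence by $N$ and by the $k$ integers $\lfloor(t_i-|w_1|-\dots-|w_i|)/\epsilon\rfloor$. Consecutive integers differ by at most $4$, so there are at most $k\ell\,9^k$ labels.

Suppose two sequences have the same label and first differ at position $i$. Then $|t_{i-1}-t'_{i-1}|<\epsilon$. Since $w_i$ and $w_i'$ are separated, the orbits of $z$ and $z'$ are at $d^*$-distance greater than $r-9\epsilon=\epsilon$ at some time in $[0,N+k]$. This happens near one of the finitely many points of the loops in $\mathcal W$. So their ordinary distance is then greater than some $\epsilon'>0$ independent of $k$.

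The points with a given label thus form an $(N+k,\epsilon')$-separated set. The pressure is zero, so by the variational principle the sum of $e^{S_{N+k}\phi}$ over this set is at most $e^{o(k)}$. Therefore
$$Z^k\le k\ell\,9^ke^{K_1k+o(k)},$$
and $Z\le9e^{K_1}$. ∎

**Lemma 5.2 (lower bound).** *Let $\mu$ be regular and ergodic, and let $A\subset B_C(\mu)$ have positive measure. There is $c>0$ such that, for infinitely many $n$, some finite set $\Gamma_n\subset A\cap f^{-n}A$ gives pairwise separated strings $(x,n)$ with*
$$\sum_{x\in\Gamma_n}e^{S_n\phi(x)}\ge ce^{nP_\mu}.$$

*Proof.* Subtract a constant from $\phi$ so that $P_\mu=0$. For $n>C/\chi$, choose a maximal set $\Gamma_n\subset A\cap f^{-n}A$ giving pairwise separated strings. It is finite, because $A$ lies in a compact set of regular points. Let $Z_n$ be the corresponding sum.

Fix an integer $L>C/\chi$ and put $Z^*=\sup_{n\ge L}Z_n$. It suffices to bound $Z^*$ below by a positive constant independent of $L$. We may assume $Z^*<\infty$.

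Let $k(x)$ be the first return time to $A$ under $f^L$. By maximality, the set $\{x\in A:k(x)=k\}$ splits into cells $A_{k,y}$, $y\in\Gamma_{kL}$, on which $d^*(f^jx,f^jy)\le r$ for $0\le j<kL$. Together with $A^c$, these cells form a partition $\xi$. Typical points with the same itinerary under $f^L$ stay $2r$-close at all integer times.

Kac's formula gives
$$\int_Ak\,d\mu=1,\qquad\int_AS_{k(x)L}\phi(x)\,d\mu=L\int\phi\,d\mu.$$
Give $A^c$ the weight $q=1$, and give $A_{k,y}$ the weight $q=2^{-k}e^{S_{kL}\phi(y)}/Z^*$. The total weight is at most $2$. Jensen's inequality and Lemma 3.2(a) give
$$H_\mu(\xi)\le\log2-\sum_{Q\in\xi}\mu(Q)\log q(Q)\le\log4+K_0+\mu(A)\log Z^*-L\int\phi\,d\mu,$$
where $K_0$ is the bound in Lemma 3.2(a).

In particular $H_\mu(\xi)<\infty$, so Lemma 4.1 gives $H_\mu(\xi)\ge Lh(\mu)=-L\int\phi\,d\mu$. Hence $\log Z^*\ge-(\log4+K_0)/\mu(A)$. ∎

**Proposition 5.3.** *Let $\mu,\nu$ be regular ergodic equilibrium states of $Y\in\mathcal U$. Suppose they charge sets $O,O'$, respectively, of diameter at most $\delta(C)$. If there are $C$-strings from $O$ to $O'$ and from $O'$ to $O$, then $\mu=\nu$. In particular, $\mu=\nu$ if $O=O'$.*

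*Proof.* When $O=O'$, the required strings exist by recurrence. In general, call them $\mathsf s,\mathsf s'$, and let $q$ be the length of $\mathsf s$. Normalize the pressure to be zero.

Suppose $\mu\ne\nu$. Choose a Lipschitz function $g$ with $\int g\,d\mu=0$ and $\int g\,d\nu=1$. By Birkhoff's theorem there are sets $A\subset B_C(\mu,O)$ and $A'\subset B_C(\nu,O')$ with $\mu(A),\nu(A')>0$, and an $n_0$, such that for all $n\ge n_0$,
$$|S_ng|\le n/10\ \text{ on }A,\qquad S_ng\ge9n/10\ \text{ on }A'.$$
Enlarge $n_0$ so that $n_0/2$ exceeds the bound in Lemma 3.2(a) for $g$.

Apply Lemma 5.2 to $A$ and to $A'$. We obtain $c>0$ and sets $\Gamma_{n_i}\subset A$, $\Gamma'_{m_i}\subset A'$, for $i\ge1$, each of weight at least $c$. We choose their lengths successively so that
$$n_1\ge n_0,\qquad m_i\ge n_i+q,\qquad n_{i+1}\ge n_i+q+m_i.$$
Let $\mathcal W_i$ consist of the loops
$$(x,n_i),\ \mathsf s,\ (y,m_i),\ \mathsf s'\qquad(x\in\Gamma_{n_i},\ y\in\Gamma'_{m_i}).$$
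These loops are pairwise separated, and their total weight is at least $c^2e^{S\phi(\mathsf s)+S\phi(\mathsf s')}$.

Now compare such a loop with one in $\mathcal W_k$, $k>i$, whose first string is $(x',n_k)$. While the first loop follows $(y,m_i)$, the second follows the orbit of $z=f^{n_i+q}x'$. We have
$$|S_{m_i}g(z)|\le|S_{n_i+q+m_i}g(x')|+|S_{n_i+q}g(x')|\le\tfrac3{10}m_i,\qquad S_{m_i}g(y)\ge\tfrac9{10}m_i.$$
By Lemma 3.2(a), the two loops are separated.

So $\mathcal W_1\cup\dots\cup\mathcal W_k$ is pairwise separated, and its weight tends to infinity with $k$. This contradicts Lemma 5.1. ∎

## 6. Proofs of the theorems

We need to know that nearby measures charge a common small set.

**Lemma 6.1.** *Let $Y_n\to X$ in $\mathcal U$. Let $\mu_n$ be regular ergodic measures of $Y_n$ converging to a regular ergodic measure $\mu_\infty$. For every large $C$ there is $n_0$ such that any two of the measures $\mu_n$, $n_0\le n\le\infty$, charge a common open set of diameter at most $\delta(C)$.*

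*Proof.* Put $q_N=\big(4\chi+\frac1N\sum_{i=0}^{N-1}a\circ f^i\big)^+$. By (1) and Birkhoff's theorem, we can fix $N$ with $\int q_N\,d\mu_\infty<\chi/100$. By Lemma 2.1 the same holds for $\mu_n$ when $n$ is large.

The maximal ergodic inequality shows that, outside a set of $\mu_n$-measure at most $1/100$, we have $\sum_{i<j}q_N\circ f^i\le\chi j$ for all $j$. At such points,
$$\sum_{i<j}a\circ f^i\le2N\beta+\sum_{i<j}(q_N\circ f^i-4\chi)\le2N\beta-3\chi j.$$
The same argument applies to $b$ in backward time. Since $\mu_\infty$ is regular, $\mu_n\{|Y_n|\le1/C\}<1/100$ for large $C$ and $n$. Thus $\mu_n(B_C(\mu_n))>0.9$ for large $C$ and all large $n\le\infty$.

Partition $\mathcal G$ into finitely many cells of diameter less than $\delta(C)$ with $\tilde\mu_\infty$-null boundaries. Since $\tilde\mu_n\to\tilde\mu_\infty$, the cells charged by $\mu_n$ have total $\tilde\mu_\infty$-measure greater than $0.8$ for large $n$. Any two such collections share a cell. Enlarge that cell slightly to an open set. ∎

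### Proof of Theorem 3, and hence of Theorem 1

We work in setting (S).

**(a)** Let $Y_n\to X$. Apply Proposition 4.2 to convergent subsequences of ergodic measures with $P_{\mu_n}\ge P(\phi,Y_n)-1/n$. This gives $\limsup P(\phi,Y_n)\le P(\phi,X)$. With $Y_n=X$ it gives an equilibrium state.

For lower semicontinuity, let $\mu$ be ergodic for $X$. We show that $\liminf_{Y\to X}P(\phi,Y)\ge P_\mu$. If $\mu$ sits at a zero, use the continuation of that zero.

Otherwise, for some $C$, the measure $\mu$ charges an open set $O$ of diameter at most $\delta(C)$. For arbitrarily large $n$, Lemma 5.2 gives finitely many separated strings from $O$ to $O$, of length $n$ and total weight at least $ce^{nP_\mu}$. For $Y$ near $X$, keep their starting points and project their initial splittings to $Y^\perp$. All the defining inequalities are strict, so we obtain separated loops at $O$ for $Y$, with at least half that weight. Lemma 5.1 gives
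$$P(\phi,Y)\ge P_\mu-\tfrac1n\log(2K/c).$$
Let $Y\to X$ and then $n\to\infty$.

**(b)** The set $\mathcal X_\phi$ is open by (a) and the continuation of hyperbolic zeros.

Let $X\in\mathcal O_\phi$. Its equilibrium state $\mu$ is regular and ergodic. Suppose that fields $Y_n\to X$ have distinct ergodic equilibrium states $\mu_n,\nu_n$. These are regular for large $n$. By (a) and Proposition 4.2, every limit of either sequence is an equilibrium state of $X$. So both sequences converge to $\mu$.

Apply Lemma 6.1 to the interlaced sequence. For large $n$, the measures $\mu_n$ and $\nu_n$ charge a common set of diameter at most $\delta(C)$. Proposition 5.3 gives $\mu_n=\nu_n$, a contradiction.

**(c)** Let $\mu$ be an ergodic equilibrium state not carried by a periodic orbit. It is regular, since $X\in\mathcal X_\phi$. First suppose that $h(\mu)>0$. This is the only case needed for Theorem 1.

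Let $u\in C^1(M)$ be positive. The map $\nu\mapsto u\nu/\int u\,d\nu$ is a bijection from the invariant measures of $X$ to those of $X/u$. It preserves ergodicity and, by Abramov's formula, divides entropy by $\int u\,d\nu$ [T]. Hence
$$Q(u):=P(\phi,X/u)=\sup_\nu\frac{h(\nu)+\int u\phi\,d\nu}{\int u\,d\nu},\tag{5}$$
where $\nu$ ranges over the invariant measures of $X$. In particular, $Q$ is locally Lipschitz.

Take a constant $u_0<1$ close to $1$. Since $h(\mu)>0$, we have $Q(u_0)>P(\phi,X)\ge\sup_\nu\int\phi\,d\nu$. So for all $u$ near $u_0$,
$$Q(u)>\sup_\nu\frac{\int u\phi\,d\nu}{\int u\,d\nu}.\tag{6}$$
A locally Lipschitz real function on an open subset of a separable Banach space is Gâteaux differentiable on a dense set [BL, Chapter 6]. Choose such a point $u$ near $u_0$.

If $\nu$ attains the supremum in (5), its quotient touches $Q$ from below at $u$. The two derivatives therefore agree:
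$$Q'(u)g=\frac{\int g\,(\phi-Q(u))\,d\nu}{\int u\,d\nu}\qquad(g\in C^1(M)).$$
Thus the signed measure $(\phi-Q(u))\nu/\int u\,d\nu$ is the same for all maximizers. It is nonzero by (6). Distinct ergodic measures are mutually singular, so there is at most one ergodic maximizer. By (a) and (b), $X/u\in\mathcal O_\phi$. This field can be taken arbitrarily close to $X$.

It remains to exclude $h(\mu)=0$. Normalize the pressure to be zero, so that $\int\phi\,d\mu=0$. Choose $A=B_C(\mu,O)$ of positive measure, with $\operatorname{diam}O\le\delta(C)$. Atkinson's recurrence theorem [A] for functions of mean zero says that almost every $x\in A$ has arbitrarily large $n$ with $f^nx\in A$ and $|S_n\phi(x)|<1$.

Call two such points *close* if $d^*(f^jx,f^jy)\le r$ for all $j\ge0$. Any $k$ points that are pairwise not close give $k$ separated loops, each of weight at least $e^{-1}$. So $k\le eK$ by Lemma 5.1. Hence there is a set $A_0$ of positive measure whose points are all close to one point.

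Choose $m\ge1$ with $\mu(A_0\cap f^{-m}A_0)>0$. On this intersection, $d^*(f^jx,f^{j+m}x)\le2r$ for all $j\ge0$. By ergodicity the inequality holds for almost every $x$ and all $j\in\mathbb Z$. Lemma 3.2(b) gives $f^mx=f_sx$ with $|s|<1$. So $\mu$ is carried by a periodic orbit, a contradiction. ∎

### Proof of Theorem 2

We work in setting (L). Existence follows from Proposition 4.2 as above. Let $\mu,\nu$ be ergodic equilibrium states. They are regular by the hypothesis on $\phi$.

The periodic orbits in $\Lambda$ are hyperbolic, so there are only countably many. We include their measures when choosing the unit of time. Then $f$ acts on each of them as an irrational rotation.

*Step 1: periodic approximation.* Choose a set $B_C(\mu,O)$ of positive measure with $\operatorname{diam}O\le\delta(C)$, and a $\mu$-generic point in it that returns infinitely often. Close the returning strings by Lemma 3.2(c). By Lemma 3.2(a), the resulting periodic measures in $\Lambda$ converge to $\mu$. Do the same for $\nu$.

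Lemma 6.1 now gives a constant $C$, open sets $O,O'$ of diameter at most $\delta(C)$, and periodic orbits $\gamma,\gamma'\subset\Lambda$. The measures $\mu$ and $\gamma$ charge $O$, and $\nu$ and $\gamma'$ charge $O'$. Here we identify a periodic orbit with its invariant measure.

*Step 2: a string from $O$ to $O'$.* Choose $x\in B_C(\gamma,O)$ and $z\in W^u(\gamma)\cap W^s(\gamma')$. Since $\Lambda$ is a chain recurrence class, $z\in\Lambda$.

The backward orbit of $z$ is asymptotic to that of a point of $\gamma$, and $f|_\gamma$ is an irrational rotation. So for each $\eta>0$ there are $N$ and arbitrarily large $m$ with
$$d(f^{i-m}z,f^ix)<\eta\qquad(0\le i\le m-N).$$
The splitting is continuous. For small $\eta$ we therefore have $p(f^{-m}z)\in O$, $|X(f^{-m}z)|>1/C$, and $a(f^{i-m}z)\le a(f^ix)+\chi/2$ for these $i$.

The forward averages of $a$ along the orbit of $z$ tend to $\int a\,d\gamma'\le-4\chi$. So there is $C'$, independent of $m$, with $\sum_{i<j}a(f^{i-N}z)\le C'-3\chi j$ for all $j$. Take $m$ with $\chi(m-N)/2>C'$. Combining the two estimates gives
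$$\sum_{i=0}^{j-1}a(f^{i-m}z)<C-2\chi j\qquad(j\ge1).$$

The same argument in reverse time gives arbitrarily large $m'$ such that $p(f^{m'}z)\in O'$, $|X(f^{m'}z)|>1/C$, and the backward sums of $b$ from $f^{m'}z$ satisfy the same bound. Thus $(f^{-m}z,m+m')$ is a $C$-string from $O$ to $O'$.

Exchanging $\gamma$ and $\gamma'$ gives a string from $O'$ to $O$. Proposition 5.3 yields $\mu=\nu$. ∎
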